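\documentclass[letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Se}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Three Queries in Every Dimension:\\ Constant Sample Complexity Social Choice in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how low the \textit{Distortion} of a metric social choice mechanism can be if it makes only a constant number of ordinal queries. Random Dictatorship achieves 3, or 2 in the \textit{decisive} model where agents are located at their favorite alternatives. Fain, Goel, Munagala, and Prabhu showed by computer search that their three-query \textit{Random Referee} mechanism achieves 1.97 in the decisive model on the Euclidean plane. They conjectured that the true bound is below 1.75, and that it stays below 2 in every dimension.

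We prove both conjectures. In every Euclidean space, Random Referee has Distortion at most $5/3$ in the decisive model, where no rule beats $3/2$ in high dimension. Without decisiveness, three queries achieve 2.48, and no constant number of queries beats $\sqrt5\approx2.24$ in high dimension. Our main theorem covers every normed space. If $2-\eps$ is the largest expected distance between two i.i.d.\ unit vectors, then the optimal Distortion with constant sample complexity is $2-\eps+O(\eps^2)$ in the decisive model and $3-\Theta(\eps)$ in general. Three queries attain these bounds. In $\ell_1^d$, the optimum lies between $3-1/d$ and $3-1/(d+1)$.

Finally, in Euclidean space and in $\ell_1$, the full rankings of $T$ random agents match the Distortion of any voting rule up to $O(1/\sqrt T)$, regardless of dimension. This fails in $\ell_\infty$.
\end{abstract}

\section{Introduction}
Suppose a city must choose one budget from a very long list. Each budget is a vector with a coordinate for every project, and residents prefer budgets close to their own ideal. Nobody can rank the whole list, so the city would like to ask a few residents a few easy questions. Fain, Goel, Munagala, and Prabhu~\cite{FGMP} call a mechanism of this kind one with \textit{constant sample complexity}. It makes a bounded number of queries of two types.
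\begin{description}
\item[Top-$k$ Query.] An agent lists her first $k$ choices, for a fixed $k$. The case $k=1$ is a \textbf{favorite} query.
\item[Comparison Query.] An agent says which of two named alternatives she ranks higher.
\end{description}

We evaluate mechanisms in the metric framework of~\cite{ABEPS}. Agents and alternatives occupy points that the mechanism cannot see, and an agent's cost for an alternative is her distance to it. The \textit{Distortion} of a mechanism is the worst case ratio of its expected social cost to the optimal social cost.

Top-$k$ queries gain nothing from geometry: their worst case already occurs on a line. The authors of~\cite{FGMP} discovered that one comparison query can gain something, at least in the plane and when every agent is located at her favorite alternative. But budgets have many coordinates, their natural norm need not be Euclidean, and an agent's ideal need not be on the list. In which spaces can a few queries beat a random dictator, by how much, and how many queries does it take? We answer these questions for all normed spaces.

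\section{Results}
The baseline is \textit{Random Dictatorship}, which outputs the favorite of a random agent. Its Distortion is 3 in general and 2 in the decisive model~\cite{AP}. \textit{Random Referee} (RR) takes the favorites of two random agents and lets a third choose between them. All upper bounds in Table~\ref{table} come from RR or from a coin toss between these two mechanisms.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|cc|cc|}
\hline
&\multicolumn{2}{c|}{Decisive model}&\multicolumn{2}{c|}{General model}\\
Space&Lower bound&Three queries&Lower bound&Three queries\\ \hline
Euclidean, unbounded dimension&$3/2$&$5/3$&$\sqrt5$&$2.48$\\
$\ell_1^d$&$2-\frac1d$&$2-\frac1{d+2}$&$3-\frac1d$&$3-\frac1{d+1}$\\
Any normed space, deficit $\eps$&$2-\eps$&$2-\frac{\eps}{1+2\eps}$&$3-2\eps$&$3-\frac{\eps}{1+\eps}$\\ \hline
\end{tabular}
\caption{Distortion with constant sample complexity. The lower bounds hold even with unlimited top-$k$ queries and a number of comparisons sublinear in the number of alternatives.}
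\label{table}
\end{table}

\noindent{\bf Random Referee: Euclidean Space.}
In Section~\ref{sec:euclid}, we prove that RR has Distortion at most $5/3$ in the decisive model in every dimension. This settles both Euclidean conjectures of~\cite{FGMP}. We also drop decisiveness and obtain $23/9$ for RR and 2.48 for a mixture. To our knowledge, these are the first bounds below 3 for constant sample complexity that do not depend on the dimension.

\medskip\noindent{\bf Three Queries: Every Normed Space.}
Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:normed}. One number, the \textit{deficit} $\eps$ of the space, governs how far constant sample complexity can improve on Random Dictatorship. As $\eps\to0$, three queries obtain a $1-o(1)$ fraction of the best possible improvement in the decisive model, and at least a $\frac12-o(1)$ fraction in general. A fair coin between the two mechanisms obtains at least a quarter of it in all normed spaces at once. Moreover, if any constant sample complexity mechanism beats Random Dictatorship in a normed space, then RR does.

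\medskip\noindent{\bf Full Rankings from a Few Agents.}
In Section~\ref{sec:sample}, we show that the obstacle in Euclidean space and in $\ell_1$ is the type of query, and not the number of agents consulted. Any rule loses only $O(1/\sqrt T)$ when it is run on $T$ random rankings. In $\ell_\infty$, no constant number of rankings beats 3.

\medskip\noindent{\bf Techniques.}
A referee errs only when the electorate is divided. If a $q$ fraction prefers the better alternative, then only those agents are hurt by the worse one, which is chosen with probability $1-q$. Lemma~\ref{lem:referee} turns this into a loss of at most $q(1-q)\le1/4$ per unit of distance. We then sweep a sphere outward from the optimum. At each radius, the cost is controlled by the fraction of agents outside the sphere and by their directions. This reduces the analysis to a quadratic in one variable and a question about three random unit vectors.

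\section{Related Work}
\noindent{\bf Distortion with Full Rankings.}
The optimal deterministic Distortion in general metrics is 3~\cite{ABEPS,GHS}. For randomized rules, the lower bound is 2.1126~\cite{CR}. The first upper bound below 3 is due to~\cite{CRWW}, and the best we know of is 2.1248~\cite{Cai}. These rules use the entire profile, and we do not improve on their bounds. Integrating over distance thresholds is a standard device in this literature~\cite{CRWW}. Our $3/2$ lower bound uses a two-bloc instance like that of~\cite{GHS}, which we observe to be Euclidean.

\medskip\noindent{\bf Few Queries.}
The closest work is~\cite{FGMP}, which bounds the Distortion of RR by 4.583 in general metrics and by 1.97 in the decisive model on the plane. Higher moments of Distortion are studied in~\cite{FFM}. Lower bounds approaching 3 for top-$k$ only mechanisms appear in~\cite{GAX}. Sampling of agents is studied in~\cite{AFP}, with sample sizes that grow with the number of alternatives. Section~\ref{sec:sample} is close in spirit to work on uniform sampling for the median in $\ell_1$~\cite{CK}.

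\medskip\noindent{\bf Geometry of Normed Spaces.}
Maximizing the expected distance between two random points is a classical energy problem, and we use the standard equilibrium property of its maximizers~\cite{Bjorck}. The spaces of positive deficit turn out to be the $P$-convex spaces of Kottman~\cite{Kottman}.

\section{Preliminaries}
A finite set $N$ of agents and a finite set $\Se$ of alternatives are located at points of a real normed space $X\ne\{0\}$, of finite or infinite dimension, with $d(x,y)=\|x-y\|$. Locations may coincide and are hidden from the mechanism. Each agent ranks $\Se$ by distance, breaking ties arbitrarily, and answers queries from her ranking. We write $p_u$ for the favorite of agent $u$. Expectations over agents are uniform and independent.

\medskip\noindent{\bf Distortion and Sample Complexity.}
The social cost of $a\in\Se$ is $SC(a)=\E_x\,d(x,a)$. Let $a^*$ minimize it, and let $Z_u=d(u,a^*)$, so that $OPT=SC(a^*)=\E_uZ_u$.

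\begin{definition}
The \textbf{Distortion} of a mechanism in $X$ is the least $D$ such that its output has expected social cost at most $D\cdot OPT$ on every instance in $X$.
\end{definition}

The \textit{general model} allows all instances. The \textit{decisive model} requires $d(u,p_u)=0$ for every $u$. To treat them together, we set $\beta=2$ in the general model and $\beta=1$ in the decisive model. In both cases,
\begin{equation}\label{eq:beta}
d(u,p_u)\le(\beta-1)Z_u\qquad\text{and}\qquad d(p_u,a^*)\le\beta Z_u .
\end{equation}
Hence Random Dictatorship has Distortion at most $1+\beta$.

No mechanism that uses only top-$k$ queries does better, in any $X$~\cite{GAX,FGMP}. To see this, give $n$ agents disjoint top-$k$ lists that cover $\Se$. Some list receives probability at least $1/n$. On a line, put that list at $\beta$, its agent at 1, and everything else at 0. The Distortion is then at least $1+\beta-2/n$.

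We call a mechanism \textit{lightweight} if, for some fixed $k$, it makes any number of top-$k$ queries and $o(|\Se|)$ comparison queries. The queries may be adaptive and randomized. Every constant sample complexity mechanism is lightweight.

\begin{definition}
\textbf{Random Referee} draws agents $u,v,w$ independently and uniformly, and outputs whichever of $p_u,p_v$ agent $w$ prefers. For $\theta\in[0,1]$, the mechanism $\mathbf{RR}_\theta$ runs Random Referee with probability $\theta$ and Random Dictatorship otherwise.
\end{definition}

\noindent{\bf The Deficit of a Space.} All distributions on $X$ below have finite support.

\begin{definition}
The \textbf{deficit} of $X$ is $\eps=2-\sup\E\|e-e'\|$, where $e,e'$ are i.i.d.\ and the supremum is over distributions on the unit sphere of $X$.
\end{definition}

The uniform distribution on two opposite points shows that $0\le\eps\le1$.

\section{Random Referee in Normed Spaces}\label{sec:general}
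We begin with a lemma about a single comparison, valid in any metric space.

\begin{lemma}\label{lem:referee}
Let $a,a'\in\Se$ and $\delta\ge0$. If a random agent chooses between $a$ and $a'$, the expected social cost of her choice is at most
$$\frac\delta4+\E_x\max\{d(x,a),\ d(x,a')-\delta\}.$$
\end{lemma}
\begin{proof}
Let $m(x)$ denote the maximum, and let $q$ be the fraction of agents who choose $a$. Clearly $SC(a)\le\E\,m(x)$. An agent $x$ who chooses $a'$ has $d(x,a')\le d(x,a)\le m(x)$. Every other agent has $d(x,a')\le m(x)+\delta$. So $SC(a')\le\E\,m(x)+q\delta$. The outcome is $a'$ with probability $1-q$, and $q(1-q)\le1/4$.
\end{proof}

This already shows that the referee never hurts in the worst case.

\begin{corollary}
Random Referee has Distortion at most $1+\beta$ in every metric space.
\end{corollary}
\begin{proof}
Name the two proposers so that $Z_v\le Z_u$. Apply Lemma~\ref{lem:referee} with $a=p_v$, $a'=p_u$, and $\delta=\beta(Z_u-Z_v)$. By~\eqref{eq:beta}, the maximum is at most $Z_x+\beta Z_v$. The expected cost for this pair is thus at most $OPT+\beta(3Z_v+Z_u)/4\le OPT+\beta(Z_u+Z_v)/2$. Now average over the pair.
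\end{proof}

\noindent{\bf Reduction to the Unit Sphere.}
Call a pair $(e,y)\in X^2$ \textit{admissible} if $\|e\|=1$ and $\|y-e\|\le\beta-1$. It represents an agent at unit distance from the optimum, together with her favorite. For i.i.d.\ admissible pairs $(e_i,y_i)$, $i=0,1,2$, define
$$\kappa_\beta=\sup\E\|e_0-y_1\|,\qquad \mu_\beta=\sup\E\max\{\|e_0-y_1\|,\|e_0-y_2\|\},$$
with suprema over all distributions on admissible pairs. Both are at most $1+\beta$, and $\kappa_1=2-\eps$.

\begin{theorem}\label{thm:levels}
The Distortion of $RR_\theta$ in $X$ is at most $\max_{b\in[0,1]}\,[(1-\theta)G(b)+\theta F(b)]$, where
$$G(b)=1+\beta-(1+\beta-\kappa_\beta)\,b,\qquad F(b)=1+\beta-\frac\beta2(1-b)-(1+\beta-\mu_\beta)\,b^2 .$$
\end{theorem}
\begin{proof}
Translate so that $a^*=0$, and identify agents with their locations. If $Z_u>0$, let $e_u=u/Z_u$ and $y_u=p_u/Z_u$. This pair is admissible by~\eqref{eq:beta}. If $Z_u=0$, then $p_u=0$, and we set $e_u=y_u=0$. In all cases $\|e_u\|\le1$ and $\|y_u\|\le\beta$. For such vectors $e,y$ and any $s,r\ge0$, the triangle inequality gives
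\begin{equation}\label{eq:radial}
\|se-ry\|\le\min(s,r)\,\|e-y\|+(s-r)_++\beta(r-s)_+ .
\end{equation}
Let $b=b(t)$ be the fraction of agents with $Z_u>t$. Then $OPT=\int b\,dt$, where all integrals run over $t\ge0$.

First consider Random Dictatorship, whose expected cost is $\E\|Z_xe_x-Z_uy_u\|$. Apply~\eqref{eq:radial} with $s=Z_x$ and $r=Z_u$. Both $\E(Z_x-Z_u)_+$ and $\E(Z_u-Z_x)_+$ equal $\int b(1-b)\,dt$. Conditioned on $Z_x,Z_u>t$, the two agents give i.i.d.\ admissible pairs. Therefore
$$\E\big[\min(Z_x,Z_u)\,\|e_x-y_u\|\big]=\int\E\big[\mathbf 1\{Z_x,Z_u>t\}\,\|e_x-y_u\|\big]\,dt\le\int b^2\kappa_\beta\,dt.$$
The expected cost is at most $\int[(1+\beta)b(1-b)+\kappa_\beta b^2]\,dt=\int b\,G(b)\,dt$.

Now consider Random Referee. Fix the proposers $u,v$, named so that $r:=Z_v\le Z_u$, and put $\delta=\beta(Z_u-Z_v)$. Then $p_v=ry_v$ and $\|p_u-ry_u\|\le\delta$. By Lemma~\ref{lem:referee}, the expected cost for this pair is at most
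$$\frac\delta4+\E_x\max\{\|x-ry_v\|,\|x-ry_u\|\}.$$
Apply~\eqref{eq:radial} to both norms, and let $M=\max\{\|e_x-y_u\|,\|e_x-y_v\|\}$. The bound becomes
$$\frac\beta4|Z_u-Z_v|+\E_x\big[(Z_x-r)_++\beta(r-Z_x)_++\min(Z_x,Z_u,Z_v)\,M\big],$$
where $r=\min(Z_u,Z_v)$. This is symmetric in $u$ and $v$, so we may average over independent $u,v$. Since $\Pr(r>t)=b^2$,
$$\E|Z_u-Z_v|=\int2b(1-b)\,dt,\quad \E(Z_x-r)_+=\int b(1-b^2)\,dt,\quad \E(r-Z_x)_+=\int b^2(1-b)\,dt.$$
Conditioning on $Z_x,Z_u,Z_v>t$ as before gives $\E[\min(Z_x,Z_u,Z_v)M]\le\int b^3\mu_\beta\,dt$. In total, the expected cost is at most
$$\int b\Big[\frac\beta2(1-b)+1-b^2+\beta b(1-b)+\mu_\beta b^2\Big]dt=\int b\,F(b)\,dt.$$
Mixing the two bounds and comparing with $OPT=\int b\,dt$ proves the theorem.
\end{proof}

The two mechanisms complement each other. Random Dictatorship exploits the geometry when most agents are outside the sphere ($b$ near 1). Random Referee gains when few are ($b$ near 0).

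\section{Distortion of Random Referee in Euclidean Space}\label{sec:euclid}
\noindent{\bf Lower Bounds.}
A lightweight mechanism cannot find a good compromise that appears on nobody's top-$k$ list. The next theorem makes this precise in any normed space. The proofs of both lower bounds are in the appendix.

\begin{theorem}\label{thm:hidden}
Let $\nu$ be a distribution on the unit sphere of $X$. Every lightweight mechanism has Distortion in $X$ at least $\min_{u\in\operatorname{supp}\nu}\E_{x\sim\nu}\|x-\beta u\|$.
\end{theorem}

\begin{theorem}\label{thm:euclidlower}
In Euclidean $\mathbb R^d$, every lightweight mechanism has Distortion at least $\sqrt5-(\sqrt5-1)/d$ in the general model. Every randomized rule, even one that sees all rankings, has Distortion at least $3/2-1/(2d)$ in the decisive model.
\end{theorem}

\noindent{\bf Upper Bounds.}
By Theorem~\ref{thm:levels}, it remains to study three random points.

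\begin{lemma}\label{lem:euclid}
In any inner product space, $\kappa_2\le\sqrt5$, $\mu_1\le13/8$, and $\mu_2\le23/9$.
\end{lemma}
\begin{proof}
Fix a distribution on admissible pairs, and let $D_i=\|e_0-y_i\|$ and $\bar e=\E\,e_0$. We claim that
\begin{equation}\label{eq:second}
\E D_1^2\le1+\beta^2 .
\end{equation}
If $\beta=1$, then $y_1=e_1$ and $\E D_1^2=2-2\|\bar e\|^2\le2$. If $\beta=2$, then $\|y_1-e_1\|\le1$ implies $\|y_1\|^2\le2\langle y_1,e_1\rangle$. By independence,
$$\E D_1^2=1+\E\|y_1\|^2-2\E\langle y_1,\bar e\rangle\le1+2\E\langle y_1,e_1-\bar e\rangle\le1+2\E\langle e_1,e_1-\bar e\rangle+2\E\|e_1-\bar e\|.$$
The last two expectations are $1-\|\bar e\|^2$ and at most $\sqrt{1-\|\bar e\|^2}$. This proves~\eqref{eq:second}, and hence $\kappa_2\le\sqrt5$.

Given $e_0$, the variables $D_1,D_2$ are i.i.d.\ in $[0,L]$, where $L=1+\beta$. If $Q$ is their quantile function, then their expected maximum is $\int_0^12sQ(s)\,ds$. Fix $c\in(0,1]$. Maximizing over $Q\in[0,L]$ gives
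$$2sQ-\frac cLQ^2\le\begin{cases}Ls^2/c&\text{if }s\le c,\\ L(2s-c)&\text{if }s>c.\end{cases}$$
Integrate over $s$, average over $e_0$, and use~\eqref{eq:second}:
$$\E\max(D_1,D_2)\le\frac cL(1+\beta^2)+L\Big(1-c+\frac{c^2}3\Big).$$
For $\beta=1$ and $c=3/4$, this is $13/8$. For $\beta=2$ and $c=2/3$, it is $23/9$.
\end{proof}

\begin{theorem}\label{thm:euclid}
In Euclidean space of any dimension, Random Referee has Distortion at most $5/3$ in the decisive model and at most $23/9$ in the general model. In the general model, $RR_{2/3}$ has Distortion less than $2.48$.
\end{theorem}
\begin{proof}
We substitute Lemma~\ref{lem:euclid} into Theorem~\ref{thm:levels}. For $\beta=1$,
$$F(b)\le\frac32+\frac b2-\frac38b^2=\frac53-\frac38\Big(b-\frac23\Big)^2 .$$
For $\beta=2$, we have $F(b)\le2+b-\frac49b^2$. This increases on $[0,1]$ and equals $23/9$ at $b=1$. Also $G(b)\le3-(3-\sqrt5)b$, so
$$\frac13G(b)+\frac23F(b)\le\frac73+\frac{\sqrt5-1}3\,b-\frac8{27}b^2\le\frac73+\frac{3(\sqrt5-1)^2}{32}<2.48.\qedhere$$
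\end{proof}

\section{Three Queries in Every Normed Space}\label{sec:normed}
We now show that the deficit controls the lower bound as well as the upper bound.

\begin{theorem}\label{thm:main}
Let $X$ be a normed space with deficit $\eps$. In either model, the following hold in $X$.
\begin{enumerate}
\item Every lightweight mechanism has Distortion at least $1+\beta-\beta\eps$.
\item For $\theta=2\eps/(\beta+2\eps)$, the Distortion of $RR_\theta$ is at most $1+\beta-\beta\eps/(\beta+2\eps)$.
\item The Distortion of $RR_{1/2}$ is at most $1+\beta-\beta\eps/4$.
\item The Distortion of Random Referee is at most $1+\beta-\beta\eps^2/4$.
\end{enumerate}
\end{theorem}
\begin{proof}
For part 1, fix $\eta>0$ and a distribution on the unit sphere with $\E\|e-e'\|\ge2-\eps-\eta$. Among all distributions on its support, let $\nu$ maximize $\E\|e-e'\|$. This objective is a quadratic form in the weights, and its partial derivative at $u$ is $2\E_{x\sim\nu}\|x-u\|$. At a maximum, these derivatives agree on all points of positive weight. So $\E_{x\sim\nu}\|x-u\|\ge2-\eps-\eta$ for every $u\in\operatorname{supp}\nu$. For unit vectors, $\|x-\beta u\|\ge\beta\|x-u\|-(\beta-1)$. Theorem~\ref{thm:hidden} now gives the lower bound $1+\beta-\beta(\eps+\eta)$. Let $\eta\to0$.

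For parts 2 and 3, the triangle inequality gives $\kappa_\beta\le\kappa_1+\beta-1=1+\beta-\eps$. Together with $\mu_\beta\le1+\beta$, this yields
$$(1-\theta)G(b)+\theta F(b)\le1+\beta-(1-\theta)\eps\,b-\frac{\theta\beta}2(1-b)\le1+\beta-\min\Big\{(1-\theta)\eps,\ \frac{\theta\beta}2\Big\}.$$
For the $\theta$ of part 2, both terms of the minimum equal $\beta\eps/(\beta+2\eps)$. For $\theta=1/2$, both are at least $\beta\eps/4$.

For part 4, take i.i.d.\ unit vectors and let $\sigma_i=2-\|e_0-e_i\|\in[0,2]$. Then $\min(\sigma_1,\sigma_2)\ge\sigma_1\sigma_2/2$. The two variables are i.i.d.\ given $e_0$, so Jensen's inequality gives $\E\sigma_1\sigma_2\ge(\E\sigma_1)^2\ge\eps^2$. Hence $\mu_1\le2-\eps^2/2$. Since $\mu_\beta\le\mu_1+\beta-1$, we obtain $1+\beta-\mu_\beta\ge\eps^2/2\ge\beta\eps^2/4$, and therefore
$$F(b)\le1+\beta-\frac\beta2(1-b)-\frac{\beta\eps^2}4b^2 .$$
Because $\eps\le1$, the right side is increasing on $[0,1]$. Its value at $b=1$ is the claimed bound.
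\end{proof}

A normed space is \textit{$P$-convex} if, for some $n\ge2$ and $\eta>0$, it has no $n$ unit vectors at pairwise distances at least $2-\eta$. All finite dimensional spaces and all uniformly convex spaces are $P$-convex~\cite{Kottman}. The infinite dimensional spaces $\ell_1$ and $\ell_\infty$ are not.

\begin{corollary}
In either model, the following are equivalent: (i) some lightweight mechanism has Distortion below $1+\beta$ in $X$; (ii) Random Referee does; (iii) $X$ is $P$-convex.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, each of (i) and (ii) is equivalent to $\eps>0$. If $X$ is not $P$-convex, uniform distributions on separated sets give $\E\|e-e'\|\ge(1-1/n)(2-\eta)$ for all $n$ and $\eta$, so $\eps=0$. If $X$ is $P$-convex, then among any $n$ i.i.d.\ unit vectors some two are closer than $2-\eta$. By a union bound, a given pair is that close with probability at least $1/\binom n2$. So $\eps\ge\eta/\binom n2$.
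\end{proof}

\begin{corollary}
In $\ell_1^d$, the optimal Distortion of a lightweight mechanism lies in $[3-\frac1d,\,3-\frac1{d+1}]$ in the general model and in $[2-\frac1d,\,2-\frac1{d+2}]$ in the decisive model. Three queries attain the upper ends.
\end{corollary}
\begin{proof}
Split each unit vector into its positive and negative parts, giving $2d$ nonnegative coordinates that sum to 1. Then $\|e-e'\|=2-2\sum_c\min(e_c,e'_c)\le2-2\sum_ce_ce'_c$. The expectation of the last expression is $2-2\sum_c(\E e_c)^2\le2-1/d$. So $\eps\ge1/d$, and the upper bounds follow from part 2 of Theorem~\ref{thm:main}. For the lower bounds, let $\nu$ be uniform on the $2d$ signed basis vectors. Then $\E_{x\sim\nu}\|x-\beta u\|=1+\beta-1/d$ for each of them, and Theorem~\ref{thm:hidden} applies.
\end{proof}

\section{Full Rankings from a Few Agents}\label{sec:sample}
Theorem~\ref{thm:hidden} relies on the agents being unable to point out the compromise. If a few agents can give full rankings, this obstacle disappears in Euclidean space and in $\ell_1$.

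\begin{theorem}\label{thm:sample}
Let $X=\ell_p$ with $1\le p\le2$, in any dimension, and let $f$ be a randomized rule with Distortion at most $\rho$ in $X$. Running $f$ on the rankings of $T$ agents, sampled uniformly with replacement, has Distortion at most $\rho+(\rho+5)/\sqrt T$ in $X$.
\end{theorem}
\begin{proof}
Every finite subset of $X$ embeds isometrically in $\ell_1^d$ for some $d$~\cite{DL}. We work in such an embedding, with $a^*=0$. Let $\widehat{SC}$ be the average cost over the sample, and let $\eta=1/\sqrt T$. Given the sample, the output $a$ of $f$ has expected sample cost at most $\rho\,\widehat{SC}(0)$. So $\E\,\widehat{SC}(a)\le\rho\,OPT$, and it suffices to prove
\begin{equation}\label{eq:uniform}
\E\sup_{z\in\mathbb R^d}\big[SC(z)-(1+\eta)\widehat{SC}(z)\big]\le5\eta\,SC(0).
\end{equation}
Both sides are sums over coordinates, so we may assume $d=1$.

For $z\ge0$, we have $|x-z|=|x|+\int_0^z(1-2\cdot\mathbf 1\{x>t\})\,dt$. Let $g(t)$ and $\hat g(t)$ be the fractions of the population and of the sample that lie above $t$, and let $Y(t)=2(1+\eta)(\hat g(t)-g(t))$. Then
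$$SC(z)-(1+\eta)\widehat{SC}(z)=SC(0)-(1+\eta)\widehat{SC}(0)+\int_0^z\big(2\eta g+Y-\eta\big)\,dt.$$
The integrand is at most $2\eta g+Y^2/(4\eta)$. This bound is nonnegative, so we may extend its integral to all $t\ge0$. Since $\E Y^2\le4(1+\eta)^2g/T\le16\eta^2g$, the extended integral has expectation at most $6\eta\int_0^\infty g\,dt=6\eta\,\E x_+$. Treating $z\le0$ symmetrically adds $6\eta\,\E(-x)_+$. Finally, $SC(0)-(1+\eta)\widehat{SC}(0)$ has expectation $-\eta\,SC(0)$. Summing the three terms gives~\eqref{eq:uniform}.
\end{proof}

Cai et al.~\cite{Cai} give a rule with Distortion at most 2.1248 in every metric space. A constant number of rankings therefore achieves $2.13$ in Euclidean space and in $\ell_1$, where lightweight mechanisms cannot beat $\sqrt5$ and 3. Some restriction on the space is necessary, as we show in the appendix.

\begin{theorem}\label{thm:linfty}
For every fixed $T$, a mechanism that queries at most $T$ agents has Distortion at least 3 in $\ell_\infty$ in the general model, even if it learns their full rankings.
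\end{theorem}

\section{Open Directions}
Our Euclidean bounds are not tight. In unbounded dimension, the optimal Distortion with constant sample complexity lies in $[3/2,5/3]$ in the decisive model and in $[\sqrt5,2.48]$ in general. It would be interesting to know whether $3/2$ is attainable.

In the general model, Theorem~\ref{thm:main} leaves a factor of about two in the improvement over Random Dictatorship when $\eps$ is small. The factor disappears for $\ell_1^d$. We do not know whether more than three queries can exploit it in some other space.

We have bounded only the first moment of the social cost. Does the deficit also govern the Squared Distortion of~\cite{FGMP}? It is also natural to ask which normed spaces admit a dimension-free sampling bound like Theorem~\ref{thm:sample}.

\section*{Appendix}
\subsection*{Proof of Theorem~\ref{thm:hidden}}
Let $c\le3$ be the minimum in the statement. By continuity, we may assume that $\nu$ has rational weights. Build an instance $I_0$ as follows. Place agents on the support of $\nu$ in the proportions given by $\nu$. For each support point $u$, place $k$ alternatives at $\beta u$. Place $M$ further alternatives, the \textit{decoys}, at a point of norm 5. An agent at $u$ ranks the $k$ alternatives at $\beta u$ first. This is consistent with the distances, because $\|u-\beta u'\|\ge\beta-1=\|u-\beta u\|$ for every unit vector $u'$.

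For a decoy $h$, let $I_h$ be the instance in which $h$ is moved to the origin. Its distance to every agent is now $1\ge\beta-1$. We can therefore insert it in each ranking below the first $k$ entries, without changing the order of the other alternatives. So $I_0$ and $I_h$ give the same answer to every top-$k$ query and to every comparison that does not name $h$. If $\beta=1$, both instances are decisive.

On $I_0$, the mechanism names or outputs at most $2C+1$ decoys, where $C=o(M)$ bounds its number of comparisons. So some decoy $h$ is named or output with probability at most $(2C+1)/M$. Run the mechanism on $I_0$ and $I_h$ with the same random bits. Outside this event, the two runs coincide and the output is not $h$.

In $I_h$, we have $SC(h)=1$. Every other decoy has social cost at least 4, and every remaining alternative has social cost at least $c$. The Distortion is therefore at least $c\,(1-(2C+1)/M)$. Let $M\to\infty$.\qed

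\subsection*{Proof of Theorem~\ref{thm:euclidlower}}
For the first claim, let $\nu$ be uniform on an orthonormal basis. For basis vectors $x$ and $u$, the distance $\|x-2u\|$ is 1 if $x=u$ and $\sqrt5$ otherwise. Apply Theorem~\ref{thm:hidden}.

For the second claim, take two blocs of $d$ agents, and give each agent her own alternative. She ranks it first, then the other alternatives of her bloc, and then those of the other bloc. Any rule gives probability at least $1/2$ to the alternatives of one bloc, say $B$.

Take a regular simplex with unit edges in $\mathbb R^d$. Put the agents of $B$ at $d$ distinct vertices and all other agents at the remaining vertex. Put each alternative at the location of its agent. This instance is decisive and consistent with the rankings. An alternative of $B$ has total cost $2d-1$, and every other alternative has total cost $d$. The Distortion is at least $\frac12+\frac12(2-\frac1d)=\frac32-\frac1{2d}$.\qed

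\subsection*{Proof of Theorem~\ref{thm:linfty}}
Take $n$ agents, $m$ alternatives, and an integer $L\ge3$. Choose an alternative $h$ uniformly at random. Every agent gives $h$ the score 2, and gives each other alternative an independent uniform score in $\{1,\dots,L\}$. Agents rank alternatives by increasing score, breaking ties in a fixed order.

Let the distance from an agent to an alternative be 1 if the score is at most 2, and 3 otherwise. Let distinct agents be at distance 2, and likewise distinct alternatives. This is a metric consistent with the rankings, and $OPT=SC(h)=1$. Like every finite metric, it embeds isometrically in $\ell_\infty$.

We may assume that the mechanism queries exactly $T$ agents and sees all of their scores. Given $h$, the agents are i.i.d., so it does not matter how they are selected. Conditioned on the observed scores, $h$ is uniform among the alternatives that received score 2 from all $T$ agents. There are $1+B$ of these, where $B$ is binomial with parameters $m-1$ and $L^{-T}$. So the output is $h$ with probability at most $\E[1/(1+B)]\le L^T/m$.

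If the output is not $h$, each unqueried agent is at distance 3 from it with probability $1-2/L$. The expected social cost is thus at least $3(1-L^T/m)(1-T/n)(1-2/L)$, and some instance attains this bound. Let $m,n\to\infty$, and then let $L\to\infty$.\qed

\end{document}
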